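\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\e}{\epsilon}
\newcommand{\ba}{\backslash}
\newcommand{\Nm}{\mathrm N}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\M}{\operatorname{M}}

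\begin{document}
\title[Rational points without automorphic bounds]
{Manin's and Peyre's conjectures for adjoint groups without automorphic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gorodnik, Maucourant and Oh which
counts the rational points of bounded height on an adjoint semisimple group
over a number field. We obtain their error term and their limiting measure
for all the groups and heights they consider. The proof uses neither
property $(\tau)$ nor the analytic continuation of height integrals. It rests
on an elementary spectral gap at the places where the group splits and, in
absolute rank one, on a Riemann sum in a quaternion algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a Fano variety over a number field $K$, Manin's conjecture \cite{BM}
predicts how the number of rational points of height below $T$ grows with
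$T$. Peyre's refinement \cite{Pe} predicts where these points lie among the
adelic points. For the wonderful compactification of an adjoint semisimple
group, both predictions are theorems.

Shalika, Takloo-Bighash and Tschinkel \cite{STT} found the asymptotic formula
from the automorphic spectral expansion of the height zeta function.
Gorodnik, Maucourant and Oh \cite{GMO} proved it by adelic mixing, together
with an error term and an equidistribution theorem. They take the analytic
theory of height integrals from \cite{STT}. Their rate of mixing comes from
Oh's bounds \cite{Oh} and from Clozel's proof of property $(\tau)$ \cite{Cl},
and so from the Gelbart--Jacquet bound, the Jacquet--Langlands correspondence
and base change for unitary groups. Gorodnik and Nevo \cite{GN} replace mixing
by a mean ergodic theorem, which again needs an automorphic spectral gap. A
dynamical proof of property $(\tau)$, granted the case of type $A_1$, is given
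in \cite{EMMV}. Unipotent flows \cite{GO} yield asymptotic formulas without an
error term. The recent preprint \cite{TTT} treats far more general
compactifications; its theorem concerns the anticanonical height and has no
error term.

The purpose of this paper is to prove the counting and equidistribution
theorems of \cite{GMO} directly, with no input from the spectral theory of
automorphic forms.

\subsection{Height function}
Let $\bG\ne\{e\}$ be a connected adjoint semisimple $K$-group, and let
$\iota:\bG\to\GL_N$ be a faithful $K$-representation having a unique maximal
weight $\lambda$. At each place $v$, let $|\cdot|_v$ be the module of $K_v$.
Distances in a vector space over $K_v$ are measured by any norm over
$\mathbb R$ or $\mathbb Q_p$. A \emph{height} is a product $H=\prod_vH_v$ of
functions $H_v:\bG(K_v)\to\mathbb R_{>0}$ such that:
\begin{itemize}
\item[(H1)] $H_v(g)\asymp\max_{i,j}|\iota(g)_{ij}|_v$ for each $v$, with
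equality for almost all $v$;
\item[(H2)] $H_v(xgy)=(1+O_v(\e))H_v(g)$, uniformly in $g$, whenever $\e$ is
small and $\iota(x),\iota(y)$ are within $\e$ of the identity.
\end{itemize}
This covers the heights given by norms on the spaces $\M_N(K_v)$, as well as
the larger class in \cite[\S2]{GMO}.

\subsection{Asymptotic number of rational points}
Let $\Delta$ be the set of simple roots of $\bG$ over $\bar K$, with the
$*$-action of the Galois group, and let $2\rho$ be the sum of the positive
roots. Write
$$2\rho=\sum_{\alpha\in\Delta}u_\alpha\alpha,\qquad
\lambda=\sum_{\alpha\in\Delta}m_\alpha\alpha,\qquad
a=\max_{\alpha\in\Delta}\frac{u_\alpha+1}{m_\alpha}.$$
The $u_\alpha$ and $m_\alpha$ are positive integers, constant on Galois
orbits. Call $\alpha$ \emph{critical} if $(u_\alpha+1)/m_\alpha=a$, and let $b$
be the number of Galois orbits of critical roots. Put
$N(H,T)=\#\{\gamma\in\bG(K):H(\gamma)<T\}$.

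\begin{Thm}[\cite{GMO}]\label{main}
There are $c,\delta>0$ such that, as $T\to\infty$,
$$N(H,T)=c\,T^a(\log T)^{b-1}\bigl(1+O((\log T)^{-\delta})\bigr).$$
\end{Thm}

\subsection{Distribution of rational points}
Let $X_v$ be the closure of the image of $\bG(K_v)$ in
$\mathbb P(\M_N(K_v))$, and let $X_\iota=\prod_vX_v$. Write
$\bG=\bM\times\bN$, where $\bM$ is the product of the $K$-simple factors which
have a critical root. For $\psi\in C(X_\iota)$ depending on finitely many
coordinates, set
\begin{equation}\label{tau}
\tau(\psi)=\sum_{x\in\bN(K)}\sum_\chi\lim_{s\to a^+}(s-a)^b
\int_{\bM(\A)}H(gx)^{-s}\chi(g)\psi(gx)\,dg .
\end{equation}
Here $\bM(K)\ba\bM(\A)$ has volume one, and $\chi$ runs over the automorphic
characters of $\bM(\A)$, that is, the continuous unitary characters trivial on
$\bM(K)$.

\begin{Thm}[\cite{GMO}]\label{equi}
The expression \eqref{tau} converges, and $c=\tau(1)/(a(b-1)!)$. The
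functional $\tau/\tau(1)$ extends to a probability measure $\mu_\iota$ on
$X_\iota$, and for every $\psi\in C(X_\iota)$,
$$\lim_{T\to\infty}\frac1{N(H,T)}\sum_{\gamma\in\bG(K):\,H(\gamma)<T}
\psi(\gamma)=\int\psi\,d\mu_\iota .$$
\end{Thm}

\subsection{Counting and the spectral gap}
As in \cite{DRS,EM,GMO}, we smooth the count and write it as an integral of a
matrix coefficient. Three observations then shorten the proof.

First, to save a power of $\log T$ one needs a spectral gap only at a positive
proportion of the places. We use places where the group splits. For a simple
factor of absolute rank at least two, the gap there is a purely local fact
with a short proof. Places of relative rank one, which are the reason for the
automorphic input in \cite{GMO}, receive the trivial bound.

Second, a factor of absolute rank one is the projective group of a quaternion
algebra. Its rational points are primitive vectors of a lattice, and can be
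counted as such.

Third, the asymptotic formulas we need are stable under Dirichlet
convolution. So the simple factors can be treated one at a time, and the
saturated and non-saturated cases of \cite{GMO} need not be separated.

We quote only classical results: the structure theory of semisimple groups,
finiteness of covolumes and class numbers, strong approximation, the Hasse
principle for simply connected groups, and basic algebraic number theory. We
do not reprove the mixing theorem of \cite{GMO}, which we do not need, nor the
power saving that is known under further hypotheses \cite{GMO,GN}.

The individual tools are not new. Lemma \ref{gap} is a crude form of Howe's
argument; see \cite[Ch.~V]{HT} and \cite{Oh}. The factorization in Section
\ref{s-vol} and the use of the Hasse principle there follow \cite{STT}.
Volumes are computed from sums over ideals in \cite{TTT}, which also mentions
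a lattice counting argument for $\operatorname{PGL}_2$. The sieve bound in
Lemma \ref{ideals} is a standard argument \cite[Ch.~III.3]{Te}, and the count
in rank one is in the spirit of Schanuel \cite{Sc}.

\subsection{Organization of the paper}
Section \ref{s-not} factors the height and proves the convolution lemma.
Sections \ref{s-gap}--\ref{s-simple} deal with one absolutely simple group and
lead to Proposition \ref{key}. Both theorems are deduced from it in Section
\ref{s-proof}. Section \ref{s-manin} recalls their geometric meaning.

\section{Notations and Preliminaries}\label{s-not}
\subsection{Good places}\label{good}
In this subsection $\bG$ is an adjoint semisimple group over a number field
$k$, and $\lambda=\sum m_\alpha\alpha$ has Galois invariant positive integer
coefficients. Fix a finite Galois extension $E/k$ which splits $\bG$. Let $S$
be a finite set of places containing the archimedean ones, and write
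$\bG(\A)=\bG_S\times\bG^S$ with $\bG_S=\prod_{v\in S}\bG(k_v)$. For all
sufficiently large $S$ the following hold:
\begin{itemize}
\item $E/k$ is unramified outside $S$, and the ring $\cO_S$ of $S$-integers is
principal;
\item $\bG$ has a reductive model over $\cO_S$, and is isotropic at some place
in $S$;
\item $\bG(\A)=\bG(k)\bG_SU$, where $U=\prod_{v\notin S}U_v$ and
$U_v=\bG(\cO_v)$ \cite[Theorem 5.1]{PR}.
\end{itemize}
We fix such an $S$. Haar measures are chosen so that each $U_v$ and the
quotient $\bG(k)\ba\bG(\A)$ have volume one \cite[Theorem 5.5]{PR}.

Let $v\notin S$, with uniformizer $\varpi_v$ and residue field of order $q_v$.
Choose a maximal torus $\bT_v$ in a Borel subgroup of $\bG$ over $\cO_v$. By
the Cartan decomposition \cite[\S3.3]{Ti2}, the double cosets of $U_v$ are
represented exactly once by the elements $\mu(\varpi_v^{-1})$, where $\mu$
runs over the dominant Frobenius invariant cocharacters of $\bT_v$. By
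\cite[\S3.2]{Ma}, the double coset of $\mu$ has volume
$q_v^{\langle2\rho,\mu\rangle}(1+O(q_v^{-1}))$, uniformly in $v$ and $\mu$.

We label these double cosets by ideals. Let $\Delta_0$ be a set of
representatives for the Galois orbits in $\Delta$, and let $k_\alpha\subset E$
be the field of definition of $\alpha\in\Delta_0$. The primes $\fp\mid v$ of
$k_\alpha$ correspond to the Frobenius orbits $o$ inside the Galois orbit of
$\alpha$, and $\Nm\fp=q_v^{\#o}$. Let $\mu_\fp$ be the sum of the fundamental
coweights indexed by $o$. As $\bG$ is adjoint, the $\mu_\fp$ freely generate
the monoid of the cocharacters $\mu$ above. Put
$t_\fp=\mu_\fp(\varpi_v^{-1})$, and extend this multiplicatively to tuples
$\fa=(\fa_\alpha)_{\alpha\in\Delta_0}$ of integral ideals prime to $S$. Then
the $t_\fa$ represent $U\ba\bG^S/U$. Define a bi-$U$-invariant function
$h:\bG^S\to\mathbb N$ by
\begin{equation}\label{h}
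h(t_\fa)=\prod_{\alpha\in\Delta_0}\Nm\fa_\alpha^{m_\alpha},
\quad\text{so that}\quad
h(\mu(\varpi_v^{-1}))=q_v^{\langle\lambda,\mu\rangle}.
\end{equation}
We also regard $h$ as a function on $\bG(\A)$. If $\fa$ is supported above a
single place $v$, then
\begin{equation}\label{vol}
\vol(U_vt_\fa U_v)=(1+O(q_v^{-1}))\prod_{\alpha\in\Delta_0}
\Nm\fa_\alpha^{u_\alpha}.
\end{equation}

\subsection{Factorization of the height}\label{fact}
Return to the setting of the introduction. By \cite[3.1.2]{Ti1},
$\bG=\prod_{i=1}^rR_{k_i/K}\bG_i$ with $\bG_i$ adjoint and absolutely simple
over $k_i$. Take $S$ so large that \S\ref{good} applies to $\bG$ and, with the
places above $S$, to each $\bG_i$. Assume also that $\iota$ is defined over
$\cO_S$ and that equality holds in (H1) outside $S$. Put
$H_S=\prod_{v\in S}H_v$.

For $v\notin S$, the function $H_v$ is bi-$U_v$-invariant and $\cO_v^N$ is the
direct sum of its weight spaces under $\mu$. Since $\lambda$ dominates every
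weight, $H_v(\mu(\varpi_v^{-1}))=q_v^{\langle\lambda,\mu\rangle}$ for dominant
$\mu$. Moreover, the data $k_\alpha,u_\alpha,m_\alpha,t_\fp$ for $\bG$ are
those of the groups $\bG_i$ taken together. Hence
\begin{equation}\label{prod}
H(g)=H_S(g)h(g),\qquad h(g_1,\dots,g_r)=\prod_ih_i(g_i),\qquad b=\sum_ib_i,
\end{equation}
where $h_i$ is the function \eqref{h} for $\bG_i$, and $b_i\ge0$ is the number
of its orbits of critical roots.

\begin{Lem}\label{bad}
There is $\eta>0$ such that $\int_{\bG_S}H_S(g)^{-\sigma}dg<\infty$ for all
$\sigma\ge a-2\eta$.
\end{Lem}
\begin{proof}
Fix $v\in S$ and $z\in K_v$ with $|z|_v>1$. Let $\mu$ run over the dominant
cocharacters of a maximal $K_v$-split torus. By the Cartan decomposition there
is a compact set $\Omega$ such that the sets $\Omega\mu(z)\Omega$ cover
$\bG(K_v)$. They have volume $O(|z|_v^{\langle2\rho,\mu\rangle})$; see
\cite[Prop.~5.28]{Kn} and \cite[Lemma 4.1.1]{Si}. On them
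$H_v\asymp|z|_v^{\langle\lambda,\mu\rangle}$ by (H1). Each $\mu$ is a
nonnegative integral combination of fundamental coweights, so
$$\int_{\bG(K_v)}H_v^{-\sigma}\ll\prod_{\alpha\in\Delta}\sum_{n\ge0}
|z|_v^{n(u_\alpha-\sigma m_\alpha)}.$$
This is finite for $\sigma>\max_\alpha u_\alpha/m_\alpha$, and that maximum is
less than $a$.
\end{proof}

\subsection{Dirichlet convolution}
In this subsection $b$ is any nonnegative integer and $0<\delta<1$. For
$x\ge1$ and $b\ge1$, put
$$\ell(x)=1+\log x,\qquad V_b(x)=\frac{x^a\ell(x)^{b-1}}{a(b-1)!}.$$

\begin{Def}
A sequence $c:\mathbb N\to\mathbb C$ has \emph{type} $b\ge1$, with \emph{size}
$B$ and \emph{exponent} $\delta$, if there is a number $\kappa(c)$ such that
for all $x\ge1$,
$$\sum_{n\le x}|c(n)|\le BV_b(x),\qquad
\Bigl|\sum_{n\le x}c(n)-\kappa(c)V_b(x)\Bigr|\le BV_b(x)\ell(x)^{-\delta}.$$
It has type $0$, with size $B$ and any exponent, if
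$\sum_n|c(n)|n^{-a}\ell(n)\le B$. In that case we put
$\kappa(c)=\sum_nc(n)n^{-a}$.
\end{Def}
The exponent may always be decreased. In all cases $|\kappa(c)|\le B$, and
partial summation gives
\begin{equation}\label{kappa}
\kappa(c)=\lim_{s\to a^+}(s-a)^b\sum_nc(n)n^{-s}.
\end{equation}
If $\sum c(n)n^{-s}$ converges absolutely at some $s<a$, then $c$ has type $0$.

\begin{Lem}\label{conv}
Fix the exponent $\delta$.
\begin{enumerate}
\item If $c$ has type $b\ge1$ and size $B$, then for all $x,y\ge1$,
$$\sum_{n\le x/y}c(n)=y^{-a}V_b(x)
\bigl(\kappa(c)+O(B\,\ell(y)\ell(x)^{-\delta})\bigr).$$
\item If $c_i$ has type $b_i$ and size $B_i$ for $i=1,2$, then the Dirichlet
convolution $c_1*c_2$ has type $b_1+b_2$ and size $O(B_1B_2)$, and
$\kappa(c_1*c_2)=\kappa(c_1)\kappa(c_2)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $y>x$, the sum is empty and $\ell(y)\ell(x)^{-\delta}\ge1$. If $y\le x$,
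use the definition together with
$\ell(x/y)^{b-1}=\ell(x)^{b-1}(1+O(\ell(y)/\ell(x)))$ and
$\ell(x)\le\ell(x/y)\ell(y)$.

(2) If $b_1=b_2=0$, use $\ell(mn)\le\ell(m)\ell(n)$. If $b_1\ge1$ and $b_2=0$,
apply (1) to $c_1$ with $y=n$, multiply by $c_2(n)$ and sum over $n$. The
bound for absolute values follows from $V_{b_1}(x/n)\le n^{-a}V_{b_1}(x)$.

Now let $b_1,b_2\ge1$ and $b=b_1+b_2$. We have
$$\sum_{n\le x}(c_1*c_2)(n)=\sum_{n\le x}c_2(n)V_{b_1}(x/n)
\bigl(\kappa(c_1)+O(B_1\ell(x/n)^{-\delta})\bigr).$$
The $n$ with $j\le\ell(x/n)<j+1$ satisfy
$\sum|c_2(n)|n^{-a}\ll B_2\ell(x)^{b_2-1}$. Summing over $1\le j\le\ell(x)$
bounds the total error by $O(B_1B_2V_b(x)\ell(x)^{-\delta})$. In the same way
$\sum_{n\le x}|c_1*c_2|(n)\ll B_1B_2V_b(x)$. For the main term, partial
summation gives
$$\sum_{n\le y}c_2(n)n^{-a}=\frac{\kappa(c_2)}{b_2!}(\log y)^{b_2}
+O(B_2\ell(y)^{b_2-\delta}).$$
A second partial summation shows that
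$\sum_{n\le x}c_2(n)n^{-a}\ell(x/n)^{b_1-1}$ equals
$$\frac{\kappa(c_2)}{(b_2-1)!}\int_0^{\log x}(\ell(x)-t)^{b_1-1}t^{b_2-1}dt
+O(B_2\ell(x)^{b-1-\delta}).$$
The integral is a polynomial of degree $b-1$ in $\ell(x)$, so $c_1*c_2$ has
type $b$. The value of $\kappa$ follows from \eqref{kappa}.
\end{proof}

\section{Spectral gap at the split places}\label{s-gap}
In Sections \ref{s-gap}--\ref{s-simple} we work with one factor $\bG_i$ and
drop the index. Thus $\bG$ is absolutely simple over $k$, and the notation is
that of \S\ref{good}. The number $a$ is unchanged, and $b$ stands for $b_i$,
which may be zero.

Let $\tilde\bG$ be the simply connected cover. Denote by $G^+$ and $G_v^+$ the
images of $\tilde\bG(\A)$ and $\tilde\bG(k_v)$ in $\bG(\A)$. Both are normal
subgroups, and $G^+$ contains all commutators. Let $\pi$ be the right regular
representation on $L^2(\bG(k)\ba\bG(\A))$, and let $\cH$ be the orthogonal
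complement of the $G^+$-fixed vectors. Let $\cP$ be the set of places
$v\notin S$ which split completely in $E$.

\begin{Lem}\label{strong}
If $\bG$ is isotropic over $k_v$, every $G_v^+$-fixed vector is $G^+$-fixed.
In particular, $\cH$ has no nonzero $G_v^+$-fixed vector.
\end{Lem}
\begin{proof}
The $G_v^+$-fixed vectors form a $\bG(\A)$-stable closed subspace. By
convolution, the continuous functions are dense in it. Such a function is
left invariant under $\bG(k)$ and, by normality, under $G_v^+$. By strong
approximation \cite[Theorem 7.12]{PR}, $\tilde\bG(k)\tilde\bG(k_v)$ is dense
in $\tilde\bG(\A)$. So the function is invariant under $G^+$ on the left, and
hence on the right.
\end{proof}

For $v\in\cP$ the group $\tilde\bG(k_v)$ is perfect, so the lemma shows that
every automorphic character is trivial on $G^+$. The subgroup
$G_0=\bG(k)G^+U$ is open and normal, with abelian quotient. It has finite
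index because it contains the lattice $\bG(k)$. Thus the set $\Lambda$ of
automorphic characters trivial on $U$ is the dual of the finite group
$\bG(\A)/G_0$. It is an orthonormal basis of the vectors fixed by $G^+U$. Its
elements have distinct restrictions to $\bG_S$, since
$\bG(\A)=\bG(k)\bG_SU$.

\begin{Lem}\label{gap}
Suppose that $\bG$ has absolute rank at least two. Let $v\in\cP$ and
$g\in\bG(k_v)-U_v$. Then $|\langle\pi(g)x,y\rangle|\le4q_v^{-1/2}$ for all
$U_v$-fixed unit vectors $x,y\in\cH$.
\end{Lem}
\begin{proof}
The torus $\bT_v$ is split. Choose adjacent simple roots $\alpha,\beta$ with
$\beta$ at least as long as $\alpha$. In type $G_2$, choose instead a base of
the system of long roots. The $\alpha$-string through $\beta$ is
$\beta,\dots,\beta+n\alpha$ with $n\in\{1,2\}$, and no two of its members add
up to a root. Their root groups therefore generate a vector group $W$ over
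$k_v$, on which the $\SL_2(k_v)$ attached to $\alpha$ acts irreducibly. We
identify the dual group $\hat W$ with the space of binary forms of degree $n$.

We may assume $g=\mu(\varpi_v^{-1})$ with $\mu\ne0$. The Weyl group acts
irreducibly and is represented in $U_v$. After conjugating by it, we may
assume $\langle\alpha,\mu\rangle\ne0$.

Let $P$ be the projection valued spectral measure of $\pi|_W$ on $\cH$. By
Mautner's lemma \cite[\S1.4]{BHV}, a vector fixed by one root group is fixed
by the corresponding $\SL_2(k_v)$, and then by the groups of all roots not
orthogonal to the given one. As the root system is irreducible, such a vector
is fixed by $G_v^+$. So $P(\{0\})=0$ by Lemma \ref{strong}. Put
$$\Omega=\{f\in\hat W:|f(1,0)|_v=|f(0,1)|_v\ne0\}.$$
A nonzero form, scaled to be primitive, has at most two zeros in
$\mathbb P^1(\mathbb F_{q_v})$. Hence all but a proportion $4/q_v$ of the
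elements of $\SL_2(\cO_v)$ move it into $\Omega$. The probability measure
$\langle P(\cdot)x,x\rangle$ is $\SL_2(\cO_v)$-invariant, so
$\|P(\Omega^c)x\|^2\le4/q_v$. The same holds for $y$.

Finally, $g$ multiplies $|f(1,0)/f(0,1)|_v$ by
$q_v^{\pm n\langle\alpha,\mu\rangle}\ne1$, so $g\Omega\cap\Omega=\emptyset$.
Thus $\pi(g)P(\Omega)x$ is orthogonal to $P(\Omega)y$, and
$|\langle\pi(g)x,y\rangle|\le\|P(\Omega^c)x\|+\|P(\Omega^c)y\|$.
\end{proof}

For $g\in\bG(\A)$, put
$$\xi(g)=\prod_{v\in\cP:\ g_v\notin U_v}\min(1,4q_v^{-1/2}).$$

\begin{Cor}\label{decay}
If $\bG$ has absolute rank at least two and $x\in\cH$ is $U$-fixed, then
$|\langle\pi(g)x,x\rangle|\le\xi(g)\|x\|^2$ for all $g\in\bG(\A)$.
\end{Cor}
\begin{proof}
Let $P_v$ be the projection of $\cH$ onto its $U_v$-fixed vectors. Operators
belonging to different places commute. So, for each $v$ occurring in
$\xi(g)$, we may replace $\pi(g_v)$ by $P_v\pi(g_v)P_v$. Lemma \ref{gap}
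bounds the norm of this operator.
\end{proof}

\section{Volume asymptotics}\label{s-vol}
For $F\in\Lambda\cup\{\xi\}$, put
$$d_F(n)=\int_{g\in\bG^S:\ h(g)=n}F(g)\,dg.$$

\begin{Prop}\label{volume}
Each $d_F$ has type $b$, and $\kappa(d_1)>0$. If $b\ge1$, then
$\kappa(d_\xi)=0$.
\end{Prop}

We compare $F$ with a completely multiplicative function $\theta$ on the
ideals of the fields $k_\alpha$. If $F=\chi\in\Lambda$, let
$\theta(\fp)=\chi(t_\fp)$. If $F=\xi$, let $\theta(\fp)$ be $0$ for $\fp$ above
$\cP$ and $1$ for the other $\fp$. In both cases we set $\theta(\fp)=0$ for
$\fp$ above $S$. For $\fp\mid v\notin S$ we then have
$F(t_\fp)=\theta(\fp)+O(q_v^{-1/2})$.

\begin{Lem}\label{ideals}
Let $\alpha\in\Delta_0$, and let $\fb$ run over the integral ideals of
$k_\alpha$. There are $c_\alpha$ and $\delta>0$ such that
$$\sum_{\Nm\fb\le x}\theta(\fb)=x\bigl(c_\alpha+O(\ell(x)^{-\delta})\bigr).$$
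Here $c_\alpha>0$ if $F=1$, and $c_\alpha=0$ if $F=\xi$.
\end{Lem}
\begin{proof}
Let $F=\xi$, $x\ge3$ and $\sigma=1+1/\log x$. Write
$\log\Nm\fb=\sum_{\fp^j\mid\fb}\log\Nm\fp$, and use Chebyshev's bound
$\sum_{\Nm\fp^j\le y}\log\Nm\fp\ll y$. This gives
$$\sum_{\Nm\fb\le x}\theta(\fb)\log\Nm\fb
\ll x\sum_{\Nm\fb\le x}\frac{\theta(\fb)}{\Nm\fb}
\ll x\,\zeta_{k_\alpha}(\sigma)\prod_{v\in\cP}(1-q_v^{-\sigma}).$$
The last product is $\asymp\zeta_E(\sigma)^{-1/[E:k]}$, so the right side is
$O(x(\log x)^{1-1/[E:k]})$. Only $O(\sqrt x)$ ideals have norm below
$\sqrt x$, and the claim follows.

Let $F=\chi$. Each ray class of a given modulus contains
$c'x+O(x^{1-1/[k_\alpha:\mathbb Q]})$ ideals of norm at most $x$, with $c'>0$
\cite[Ch.~VI, \S3]{La}. So it suffices to show that $\theta$ is a ray class
character.

Let $\tilde\bT\to\bT$ be the isogeny of $k$-tori whose character groups are
the weight lattice and the root lattice, with the $*$-action. Its kernel is
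the center $Z$ of $\tilde\bG$, and
$\bT(k)=\prod_{\alpha\in\Delta_0}k_\alpha^\times$. Over $k_v$, for
$v\notin S$, this isogeny is the restriction of $\tilde\bG\to\bG$ to $\bT_v$.
Hence an element $y\in\bT(k)$ defines $y^S\in\bG^S$. If $y$ is a unit at the
finite places of $S$, then $\theta((y))=\chi(y^S)^{-1}$.

Suppose that $y$ is so close to $1$ at each $v\in S$ that it lifts to
$\tilde\bT(k_v)$. Its coboundary $\partial y\in H^1(k,Z)$ is then trivial at
these places. By the Hasse principle \cite[Theorem 6.6]{PR}, a class in
$H^1(k,\tilde\bG)$ which is trivial at the archimedean places is trivial.
Therefore $\partial y=\partial\gamma$ for some $\gamma\in\bG(k)$. Every
component of $\gamma^{-1}y^S$ has trivial coboundary, and so lies in $G_v^+$.
Thus $\chi(y^S)=\chi(\gamma)=1$, as required.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{volume}]
For a prime $\fp$ of $k_\alpha$, put $z_\fp=\Nm\fp^{u_\alpha-m_\alpha s}$. The
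series $\sum d_F(n)n^{-s}$ is the Euler product of the integrals
$\int_{\bG(k_v)}Fh^{-s}$ over $v\notin S$. By \eqref{h} and \eqref{vol}, the
factor at $v$ is a power series in the variables $z_\fp$, $\fp\mid v$, of
which there are at most $\#\Delta$. Its coefficients are bounded uniformly in
$v$, and it begins
$$1+\sum_{\fp\mid v}\bigl(\theta(\fp)+O(q_v^{-1/2})\bigr)z_\fp+\cdots.$$
Let $\mathcal R_v$ be its product with
$\prod_{\fp\mid v}(1-\theta(\fp)z_\fp)$. Then $\mathcal R_v$ has bounded
coefficients, and its linear coefficients are $O(q_v^{-1/2})$. For $s$
slightly less than $a$ we have $|z_\fp|\le q_v^{-3/4}$, so the absolute values
of the nonconstant terms of $\mathcal R_v$ add up to $O(q_v^{-5/4})$. Hence
$$\sum_nd_F(n)n^{-s}=\mathcal R(s)\prod_{\alpha\in\Delta_0}
\Bigl(\sum_{\fb}\theta(\fb)\Nm\fb^{u_\alpha-m_\alpha s}\Bigr),$$
where the coefficients of $\mathcal R=\prod_v\mathcal R_v$ form a sequence of
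type $0$.

If $\alpha$ is not critical, then $m_\alpha a-u_\alpha>1$ and its factor has
type $0$. If $\alpha$ is critical, Lemma \ref{ideals} and partial summation
show that its factor has type $1$, with $\kappa=c_\alpha/m_\alpha$. Now apply
Lemma \ref{conv}(2). For $F=1$ every factor has $\kappa>0$; in the case of
$\mathcal R$, this is because $\mathcal R(a)$ is an absolutely convergent
product of positive numbers.
\end{proof}

\section{Counting for absolutely simple groups}\label{s-simple}
\subsection{The smoothed count}
The letter $C$ denotes constants which may change from line to line. These,
and all implied constants, are independent of $\e$ and $g$. Let $\|\cdot\|$ be
the maximum over $v\in S$ of operator norms on the local Lie algebras, and
write $\|g\|=\|\Ad g\|\ge1$ for $g\in\bG_S$. For small $\e>0$, define a
function on $\bG_S$ by
$$\phi(x)=A_\e\max\bigl(0,1-\e^{-1}\|\Ad x-1\|\bigr),$$
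where $A_\e\ll\e^{-C}$ is chosen so that $\int\phi=1$. Let $O_\e$ be its
support, and put
$$p_\e(y,g)=\int_{\bG_S}\phi(x)\phi(y^{-1}xg)\,dx,\qquad
c_{\e,g}(n)=\sum_{\gamma\in\bG(k):\ h(\gamma)=n}p_\e(\gamma,g).$$
The kernel $p_\e$ is a probability density in each variable, and vanishes
unless $g\in O_\e^{-1}yO_\e$.

\begin{Prop}\label{key}
For every $\eta>0$ there are $C,\delta>0$ such that, for all small $\e$ and
all $g\in\bG_S$, the sequence $c_{\e,g}$ has type $b$, exponent $\delta$ and
size $O(\e^{-C}\|g\|^\eta)$. If $b\ge1$, then $\kappa(c_{\e,g})$ equals
$$\Theta(g):=\sum_{\chi\in\Lambda}\kappa(d_\chi)\chi(g).$$
In all cases, $g\mapsto\kappa(c_{\e,g})$ is nonnegative, and is positive on a
nonempty open set.
\end{Prop}

The last assertion follows from the others. Nonnegativity is clear. If $b=0$,
then $\kappa(c_{\e,g})\ge p_\e(e,g)$. If $b\ge1$, then $\Theta$ is continuous,
and it is nonzero because $\kappa(d_1)>0$ and the characters $\chi|_{\bG_S}$
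are distinct.

To prove the others, let
$\Phi(x)=\sum_{\gamma\in\bG(k)}(\phi\otimes1_U)(\gamma x)$. As $\bG(k)$ is
discrete, $\sup\Phi\ll A_\e$, so $\|\Phi\|_2^2\ll\e^{-C}$. For $g'\in\bG^S$,
unfolding gives
$$\langle\pi(gg')\Phi,\Phi\rangle=\sum_{\gamma\in\bG(k)}p_\e(\gamma,g)
\int_U1_U(\gamma^{-1}ug')\,du .$$
For each $u$, the integrand is supported on $g'\in u^{-1}\gamma U$. This set
has volume one, and $h=h(\gamma)$ on it. Therefore
\begin{equation}\label{unfold}
c_{\e,g}(n)=\int_{h(g')=n}\langle\pi(gg')\Phi,\Phi\rangle\,dg'
\ll\e^{-C}d_1(n).
\end{equation}
By Proposition \ref{volume}, this settles the case $b=0$.

Assume from now on that $b\ge1$. For small $\e$ we have $O_\e U\subset G_0$,
so $\langle\Phi,\chi\rangle=1$ for all $\chi\in\Lambda$. Hence
$\Phi=\sum_{\chi\in\Lambda}\chi+\Phi_0$, where $\Phi_0\in\cH$ is $U$-fixed,
and
\begin{equation}\label{split}
c_{\e,g}(n)=\sum_{\chi\in\Lambda}\chi(g)d_\chi(n)
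+\int_{h(g')=n}\langle\pi(gg')\Phi_0,\Phi_0\rangle\,dg' .
\end{equation}

\subsection{Absolute rank at least two}
By Corollary \ref{decay}, the last term of \eqref{split} is
$O(\e^{-C}d_\xi(n))$. Since $\kappa(d_\xi)=0$, this term has type $b$, with
size $O(\e^{-C})$ and $\kappa=0$. Proposition \ref{key} now follows from
Proposition \ref{volume}.

\subsection{Absolute rank one}
Here $\bG(k)=D^\times/k^\times$ for a quaternion algebra $D$, possibly split,
with reduced norm $\nu$. We have $b=1$, $\lambda=m\alpha$ and $a=2/m$. Put
$k_S=\prod_{v\in S}k_v$, $D_S=D\otimes k_S$ and
$|\cdot|=\prod_{v\in S}|\cdot|_v$. For $S$ large, the model of $\bG$ comes from
an $\cO_S$-order $\cD$ whose completions outside $S$ are $\M_2(\cO_v)$. It is
a cocompact lattice in $D_S$. Since $\cO_S$ is principal, each
$\gamma\in\bG(k)$ is represented by a primitive $x\in\cD$, unique up to
$\cO_S^\times$. By elementary divisors and the product formula,
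$h(\gamma)=|\nu x|^m$.

Regard $f=p_\e(\cdot,g)$ as a function on $D_S^\times$, and put $Q=\|g\|/\e$.
We first drop primitivity, and estimate
$$\Sigma(Y)=\sum_{x\in(\cD\cap D^\times)/\cO_S^\times:\ |\nu x|\le Y}f(x).$$

By the $S$-unit theorem, $(\cO_S^\times)^2$ is discrete and cocompact in
$\{t\in k_S^\times:|t|=1\}$. So there is a Lipschitz function $w\ge0$, with
compact support in $k_S^\times$, such that
$\sum_{u\in\cO_S^\times}w(u^2t)=1$ for $1/4\le|t|\le2$. Let
$\beta:\mathbb R\to[0,1]$ be supported in $[1/4,2]$ and have Lipschitz constant
at most $L$, where $L\ge1$. Put
$$F(x)=f(x)\,w(\nu x)\,\beta(|\nu x|),$$
extended by zero to $D_S$. On the support of $F$, the norm $\nu x$ stays in a
fixed compact subset of $k_S^\times$, and $\|\Ad x\|\ll\|g\|$. In view of the
formula $\Ad(x)y=xy\bar x/\nu(x)$ and the definition of $\phi$, the function
$F$ is supported in a ball of radius $O(Q)$ and has Lipschitz constant
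$O(Q^CL)$.

Give $\cD$ covolume one. The measure $|\nu x|^{-2}dx$ is a Haar measure on
$D_S^\times$. Integrate first over the center $k_S^\times$, where summing over
units removes $w$, and then over $\bG_S$, where $\int f=1$. This gives
$$\int_{D_S}F=c_0\int_0^\infty\beta(r)\,r\,dr,$$
with $c_0>0$ independent of $\e$, $g$ and $\beta$.

Given $Y\ge1$, choose $z\in k_S^\times$ with $|z|^2=Y$ and
$|z|_v\asymp Y^{1/(2\#S)}$ for each $v\in S$. The lattice $z^{-1}\cD$ has a
fundamental domain of volume $Y^{-2}$ and diameter $O(Y^{-2\eta_0})$, for some
fixed $0<\eta_0<1$. Comparing the Riemann sum with the integral, we get
$$\sum_{x\in(\cD\cap D^\times)/\cO_S^\times}f(x)\,
\beta\Bigl(\frac{|\nu x|}Y\Bigr)=\sum_{x\in\cD}F(z^{-1}x)
=Y^2\Bigl(\int F+O(Q^CLY^{-2\eta_0})\Bigr).$$
Squeeze the indicator function of $(1/2,1]$ between two such functions
$\beta$, with $L\ll Y^{\eta_0}$ and with integrals differing by
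$O(Y^{-\eta_0})$. As $f\ge0$, we obtain
$\Sigma(Y)-\Sigma(Y/2)=\frac38c_0Y^2+O(Q^CY^{2-\eta_0})$. Since $\Sigma$
vanishes below $1$, a dyadic summation gives
$$\Sigma(Y)=\tfrac12c_0Y^2+O(Q^CY^{2-\eta_0}).$$

Thus the coefficients of $\sum_xf(x)|\nu x|^{-ms}$ have type $1$, exponent
$1/2$ and size $O(Q^C)$. This series equals
$\zeta_{\cO_S}(2ms)\sum_nc_{\e,g}(n)n^{-s}$, and the coefficients of
$\zeta_{\cO_S}(2ms)^{-1}$ have type $0$ because $2ma=4$. By Lemma
\ref{conv}(2) and \eqref{unfold}, there is a constant $\kappa_0$, independent
of $\e$ and $g$, such that
$$\Bigl|V_1(x)^{-1}\sum_{n\le x}c_{\e,g}(n)-\kappa_0\Bigr|
\ll\e^{-C}\min\bigl(1,\|g\|^C\ell(x)^{-1/2}\bigr).$$
We may take $C\ge\eta$, and then the minimum is at most
$\|g\|^\eta\ell(x)^{-\eta/(2C)}$. With \eqref{unfold}, this gives the type and
size claimed in Proposition \ref{key}.

It remains to show that $\kappa_0=\Theta(g)$. The vectors
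$V_1(x)^{-1}\int_{h(g')\le x}\pi(g')\Phi_0\,dg'$ are bounded in $\cH$. Let
$\Psi$ be a weak limit point as $x\to\infty$. By \eqref{split},
$$\langle\pi(g)\Psi,\Phi_0\rangle=\kappa_0-\Theta(g)
\qquad\text{for all }g\in\bG_S .$$
Take $v\in S$ at which $\bG$ is isotropic. The right side is invariant under
$G_v^+$, so the identity persists when $\Psi$ is replaced by any vector in the
closed convex hull of $\pi(G_v^+)\Psi$. The shortest such vector is
$G_v^+$-fixed, and hence is zero by Lemma \ref{strong}. This completes the
proof of Proposition \ref{key}. \qed

\section{From simple groups to semisimple groups}\label{s-proof}
We return to the notation of \S\ref{fact}. Fix $\psi\in C(X_\iota)$ depending
on finitely many coordinates, and choose $S$ to contain the corresponding
places. Each $H_v$ is bounded below, because $\det\iota=1$. Neither theorem is
affected by scaling $H$, so we may assume $H_S\ge1$.

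Let $p_\e(y,g)$ now be the product of the kernels of the factors $\bG_i$, and
define $c_{\e,g}$ from it as before. By \eqref{prod}, $c_{\e,g}$ is the
Dirichlet convolution of the sequences $c_{\e,g_i}$. As $\iota$ is a closed
embedding into $\SL_N$, the entries of $\Ad g$ are polynomials in those of
$\iota(g)$, so $\prod_i\|g_i\|\ll H_S(g)^C$. Take $\eta$ from Lemma \ref{bad}.
By Proposition \ref{key} and Lemma \ref{conv}(2), $c_{\e,g}$ has type $b$ and
size $O(\e^{-C}H_S(g)^\eta)$, with some fixed exponent $\delta$. Put
\begin{align*}
N_\e(\psi,T)&=\int_{\bG_S}\psi(g)
\sum_{\gamma\in\bG(K):\ H_S(g)h(\gamma)\le T}p_\e(\gamma,g)\,dg,\\
I_\e(\psi)&=\int_{\bG_S}\psi(g)H_S(g)^{-a}\prod_i\kappa(c_{\e,g_i})\,dg .
\end{align*}
Apply Lemma \ref{conv}(1) with $x=T$ and $y=H_S(g)$, and integrate using Lemma
\ref{bad}. We obtain
\begin{equation}\label{smooth}
N_\e(\psi,T)=V_b(T)\bigl(I_\e(\psi)+O(\e^{-C}\ell(T)^{-\delta})\bigr).
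\end{equation}
Here $I_\e(1)$ is finite, and it is positive by the last assertion of
Proposition \ref{key}.

\begin{proof}[\bf Proof of Theorem \ref{main}]
By (H2) there is a constant $A$ such that
$e^{-A\e}<H_S(g)/H_S(\gamma)<e^{A\e}$ whenever $p_\e(\gamma,g)\ne0$. Since
$p_\e(\gamma,\cdot)$ is a probability density,
$$N_\e(1,e^{-A\e}T)\le N(H,T)\le N_\e(1,e^{A\e}T).$$
By \eqref{smooth}, uniformly for small $\e$ and $T\ge3$,
\begin{equation}\label{sand}
\frac{N(H,T)}{V_b(T)}=I_\e(1)(1+O(\e))+O(\e^{-C}\ell(T)^{-\delta}).
\end{equation}
As $T\to\infty$, the upper and lower limits of the left side are therefore
both of the form $I_\e(1)(1+O(\e))$, for every small $\e$. So they are
positive, finite and equal. If $c'$ is their common value, then
$I_\e(1)=c'+O(\e)$. Taking $\e=\ell(T)^{-\delta/(C+1)}$ in \eqref{sand} proves
the theorem, with $c=c'/(a(b-1)!)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{equi}]
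Below, $o(1)$ refers to $\e\to0$ and is uniform in all other variables. The
group $\bG_S\times\bG_S$ acts continuously on the compact space
$\prod_{v\in S}X_v$, so $\psi(g)=\psi(y)+o(1)$ whenever
$g\in O_\e^{-1}yO_\e$; here $O_\e$ is the product of the neighborhoods of the
factors. Hence $\sum_{H(\gamma)<T}\psi(\gamma)$ differs from $N_\e(\psi,T)$ by
$$o(1)\,N(H,T)+O\bigl(N(H,e^{A\e}T)-N(H,e^{-A\e}T)\bigr).$$
By Theorem \ref{main} and \eqref{smooth}, it follows that
\begin{equation}\label{lim}
\lim_{T\to\infty}V_b(T)^{-1}\sum_{H(\gamma)<T}\psi(\gamma)
=\lim_{\e\to0}I_\e(\psi),
\end{equation}
provided the limit on the right exists. We show that it equals $\tau(\psi)$.

Let $\Theta\ge0$ be the product of the functions $\Theta$ of the factors of
$\bM$, and let $p'_\e$ be the product of the kernels of the factors of $\bN$.
By Proposition \ref{key} and the definition of $\kappa$ in type $0$,
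$$I_\e(\psi)=\sum_{x\in\bN(K)}h(x)^{-a}\int_{\bM_S}\Theta(g)
\int_{\bN_S}p'_\e(x,y)H_S(gy)^{-a}\psi(gy)\,dy\,dg .$$
Since $\bM$ and $\bN$ commute, the inner integral is
$H_S(gx)^{-a}(\psi(gx)+o(1))$. The finiteness of $I_\e(1)$ now shows that the
following series converges absolutely, and that
\begin{equation}\label{fin}
\lim_{\e\to0}I_\e(\psi)=\sum_{x\in\bN(K)}h(x)^{-a}
\int_{\bM_S}\Theta(g)H_S(gx)^{-a}\psi(gx)\,dg .
\end{equation}
On the other hand, the integral in \eqref{tau} factors as
$$h(x)^{-s}\int_{\bM_S}H_S(gx)^{-s}\chi(g)\psi(gx)\,dg\cdot
\int_{\bM^S}h(g)^{-s}\chi(g)\,dg .$$
The first integral is continuous at $s=a$, by Lemma \ref{bad} applied to
$\bM$. The second vanishes unless $\chi$ is trivial on $U\cap\bM^S$. In that
case it is the product of the series $\sum_nd_{\chi_i}(n)n^{-s}$ over the
factors of $\bM$. By \eqref{kappa}, the right side of \eqref{fin} is thus
$\tau(\psi)$.

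In particular $c'=\tau(1)$, and \eqref{lim} gives the stated limit for our
$\psi$. Such functions are dense in $C(X_\iota)$, and the normalized counting
measures are probability measures. The theorem follows.
\end{proof}

\section{Manin's and Peyre's conjectures}\label{s-manin}
We close with the standard dictionary, for which see \cite{STT} and
\cite[\S7]{GMO}. Let $X$ be the wonderful compactification of $\bG$, and let
$L$ be an ample line bundle on it. Some power $L^m$ is the pullback of $\cO(1)$
under an embedding $X\to\mathbb P(\M_N)$, defined by a representation $\iota$
with regular highest weight. Then $X(\A)=X_\iota$, and $H^{1/m}$ is a height
attached to $L$. The exponents which Manin's conjecture assigns to $L$ are
$ma$ and $b$. So Theorem \ref{main} is that conjecture for the open subset
$\bG\subset X$, with an error term. When $L$ is the anticanonical bundle, the
measure in Theorem \ref{equi} is Peyre's measure, normalized to have mass one.

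\end{document}
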